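\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\eps}{\varepsilon}

\title{Optimal parameters for Pick functions related to the gamma
and multiple gamma functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_n$ be the multiple gamma function of order $n$, so that $G_1=\Gamma$.
For all $n\ge1$ and $a>0$ we give an integral representation of
$$
F_{n,a}(x)=\frac{\ln G_n(x+1)}{\binom xn\ln(ax)}.
$$
The integral term is completely monotonic if and only if
$a\ge e^{-(1+1/2+\cdots+1/n)}$, and $F_{n,a}'$ is completely monotonic on
$]1/a,\infty[$ if and only if $a\ge1/n$. We determine when $F_{n,a}$ is a Pick
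function, and prove that the optimal constant for positivity of the density
when $n=1$ is the one found numerically by Berg and Pedersen. We also settle
a conjecture of Das and Swaminathan.
\end{abstract}

\noindent
2020 {\em Mathematics Subject Classification}:
primary 33B15; secondary 30E20, 26A48.

\noindent
Keywords: multiple gamma function, Pick function, completely monotonic function.

\section{Introduction and results}

The study of the volume of the Euclidean unit ball has led to a number of
questions about the quotient
$$
F_a(x)=\frac{\ln\Gamma(x+1)}{x\ln(ax)},\quad a>0,
$$
see \cite{AVV,AQ,QG}. The most complete answers come from its extension to
$\mathcal A=\mathbb C\setminus\left]-\infty,0\right]$, and we begin with the
terminology, for which \cite{SSV} is a general reference.

A {\it Pick function} is a holomorphic map of the open upper half-plane
$\mathbb H$ into its closure. A function $g$ is {\it completely monotonic} on
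an interval if $(-1)^mg^{(m)}\ge0$ there for all $m\ge0$. On $]0,\infty[$
these are the Laplace transforms of positive measures. Among them are the
{\it Stieltjes functions} $C+\int_0^\infty(x+t)^{-1}d\mu(t)$, where $C\ge0$
and $\mu\ge0$. A {\it Bernstein function} is a non-negative function on
$]0,\infty[$ whose derivative is completely monotonic.

Berg and Pedersen showed in \cite{BP1,BP2} that $F_1$ is both a Bernstein
function and a Pick function. In \cite[Theorem 1.1]{BP3} they obtained
\begin{equation}\label{eq:BP}
F_a(z)=1+\frac{\ln\Gamma(1+1/a)}{z-1/a}-\int_0^\infty\frac{d_a(t)}{z+t}\,dt
\end{equation}
with an explicit density $d_a$. They proved that $d_a\ge0$ for $a\ge1/2$, and
that $F_a$ is a Pick function exactly when $a\ge1$. In
\cite[Remark 2.6]{BP3} they observed that $d_a\ge0$ forces $a>1/e$, and gave
the optimal constant as $0.3681154742\ldots$. This value rests on a Maple
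computation indicating that an infinite sequence of minima is smallest at the
index $510$.

The multiple gamma functions of Barnes, normalized as by Vign\'eras \cite{V},
satisfy
$$
G_0(z)=z,\qquad G_n(1)=1,\qquad G_n(z+1)=G_{n-1}(z)G_n(z),
$$
and $G_1=\Gamma$. Pedersen \cite{P} proved that
$\log G_n(z+1)/(z^n\Log z)$ is a Pick function for $n=2$. Das and Swaminathan
\cite{DS} conjectured the same for every $n$. They also asked whether these
functions are Bernstein functions, and what happens when a parameter $a$ is
inserted. The triple gamma function is treated further in \cite{DPS}. We have
not been able to consult that paper, and we claim no novelty for the case
$n=3$, $a=1$.

We shall treat all $n\ge1$ and $a>0$ together. It turns out that $z^n$ should
be replaced by $\binom zn$, so we put
$$
\varphi_n(z)=\frac{\log G_n(z+1)}{\binom zn},\qquad
F_{n,a}(z)=\frac{\varphi_n(z)}{\Log(az)}.
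$$
Thus $F_{1,a}=F_a$. Let $(t)_n=t(t+1)\cdots(t+n-1)$, let $[t]$ be the integer
part of $t$, and let $H_n=1+\frac12+\cdots+\frac1n$. For non-integer $t>0$
define
$$
N_n(t)=\binom{[t]+n-1}{n},\qquad \lambda_n(t)=(-1)^{n-1}\ln|G_n(1-t)|,
$$
\begin{equation}\label{eq:D}
D_{n,a}(t)=\lambda_n(t)+N_n(t)\ln(at),\qquad
d_{n,a}(t)=\frac{n!\,D_{n,a}(t)}{(t)_n\left((\ln(at))^2+\pi^2\right)}.
\end{equation}
Finally, define $a_n$ by
\begin{equation}\label{eq:an}
\ln(1/a_n)=\inf_{t>1,\;t\notin\mathbb N}
\left(\ln t+\frac{\lambda_n(t)}{N_n(t)}\right).
\end{equation}

\begin{thm}\label{thm:rep}
For $n\ge1$, $a>0$ and $z\in\mathcal A\setminus\{1/a\}$ we have
\begin{equation}\label{eq:rep}
F_{n,a}(z)=1+\frac{r}{z-1/a}-R_{n,a}(z),\qquad
R_{n,a}(z)=\int_0^\infty\frac{d_{n,a}(t)}{z+t}\,dt.
\end{equation}
The integral converges absolutely, and $r=\varphi_n(1/a)/a$ has the sign of
$1/a-n$. We have $d_{n,a}\ge0$ if and only if $a\ge a_n$, and $F_{n,a}$ is a
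Pick function if and only if $a\ge\max(1/n,a_n)$.
\end{thm}

Complete monotonicity of the integral term survives beyond the range where
the density is positive, and its exact range has a simple form. This is our
main result.

\begin{thm}\label{thm:cm}
For every $n\ge1$ the function $R_{n,a}$ is completely monotonic on
$]0,\infty[$ if and only if $a\ge e^{-H_n}$. For smaller $a$ it is negative
for all large $x$.
\end{thm}

For the integral in \eqref{eq:BP} the optimal condition is therefore
$a\ge1/e$. The signs of the derivatives of $F_a$ were found in
\cite[Corollary 1.2]{BP3} for $a\ge1$. We can now describe them for all $a$
and all $n$.

\begin{cor}\label{cor:signs}
On the interval $]1/a,\infty[$ the following holds for every $m\ge0$.
\begin{itemize}
\item[\rm(i)] If $a\ge1/n$, then $(-1)^m(F_{n,a}-1)^{(m)}<0$.
\item[\rm(ii)] If $e^{-H_n}<a<1/n$, then $(-1)^m(F_{n,a}-1)^{(m)}$ has exactly
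one zero, where it changes from positive to negative.
\item[\rm(iii)] If $a\le e^{-H_n}$, then $(-1)^m(F_{n,a}-1)^{(m)}>0$.
\end{itemize}
Moreover, $F_{n,1/n}$ is a Bernstein function for every $n$.
\end{cor}

The next theorem describes the constants $a_n$. The numerical value in (ii) is
due to Berg and Pedersen; what we add is its proof.

\begin{thm}\label{thm:an}
\begin{itemize}
\item[\rm(i)] The sequence $(a_n)$ is non-increasing.
\item[\rm(ii)] For $n=1$ the infimum in \eqref{eq:an} is attained in
$]510,511[$, and $a_1=0.3681154742\ldots$.
\item[\rm(iii)] For all large $n$ the infimum is attained in $]1,2[$, and
$$
a_n\sim\frac{1}{e\,\ln n\,\ln\ln n},\quad n\to\infty.
$$
\end{itemize}
\end{thm}

In particular $F_{n,a}$ is a Pick function whenever $a\ge1$, and for $n\ge2$
whenever $a\ge1/2$. Corollary~\ref{cor:signs} might suggest that the Pick
property holds exactly for $a\ge1/n$. This is true for $n=1,2$, but by (iii)
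it is false for all large $n$. We have not determined the $n$ at which it
first fails.

Other denominators can be classified as well.

\begin{thm}\label{thm:P}
Let $P$ be a monic polynomial of degree $n-1$ with all its zeros in
$[0,\infty[$, and let $\xi_1\le\cdots\le\xi_n$ be the zeros of $(z-1/a)P(z)$.
Then
$$
\Phi(z)=\frac{\log G_n(z+1)}{zP(z)\Log(az)}
$$
is a Pick function if and only if $a\ge a_n$ and $j-1\le\xi_j\le j$ for
$j=1,\ldots,n$.
\end{thm}

\begin{cor}\label{cor:DS}
The function $\log G_n(z+1)/(z^n\Log(az))$ is a Pick function if and only if
either $n=1$ and $a\ge1$, or $n=2$ and $1/2\le a\le1$. For $n\ge2$ it is never
a Bernstein function.
\end{cor}

Hence the conjecture of \cite{DS} fails for every $n\ge3$. This includes the
case $n=3$ asserted in that preprint; the obstruction is the singularity at
the origin. A valid extension of Pedersen's theorem is that
$\log G_n(z+1)/(z^2(z-2)\cdots(z-n+1)\Log z)$ is a Pick function for every
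$n\ge2$.

Finally we return to the volumes $\Omega_x=\pi^{x/2}/\Gamma(1+x/2)$. The case
$b=1$ of the following result is \cite[Theorem 1.3]{BP3}.

\begin{cor}\label{cor:ball}
For $x>b>0$ let $f_b(x)=\Omega_x^{1/(x\ln(x/b))}$. The following are
equivalent:
{\rm(a)} $\frac12+\ln f_b(x+b)$ is a Stieltjes function;
{\rm(b)} $f_b(x+b)$ is completely monotonic on $]0,\infty[$;
{\rm(c)} $\Omega_b\ge1$.
\end{cor}

\section{Properties of the function $F_{n,a}$}

Throughout, $\Log$ and $\Arg$ are the principal branches,
$\psi=\Gamma'/\Gamma$, $\gamma$ is Euler's constant, and
$$
c=1/a,\qquad \kappa=H_n+\ln a.
$$
We write $L_n(z)=\log G_n(z+1)$ for the holomorphic branch in
$\mathbb C\setminus\left]-\infty,-1\right]$ with $L_n(0)=0$.

For $n\ge1$ the function $G_n(z+1)^{(-1)^n}$ is the exponential of a
polynomial of degree at most $n$ times the canonical product of genus $n$
with a zero of multiplicity $m_k=\binom{k+n-2}{n-1}$ at $-k$, $k\ge1$; see
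\cite{V,UN}. We only need the consequences
\begin{equation}\label{eq:basic}
L_n(z+1)=L_n(z)+L_{n-1}(z),\qquad
L_n^{(n+1)}(z)=n!\sum_{k=1}^\infty\frac{m_k}{(z+k)^{n+1}}.
\end{equation}
Note that $N_n(t)=\sum_{k\le t}m_k$.

\begin{lemma}\label{lem:S}
For $n\ge1$ we have
\begin{equation}\label{eq:S}
L_n(z)=z(z-1)\cdots(z-n)S_n(z),\qquad
S_n(z)=\int_1^\infty\frac{N_n(t)}{(t)_{n+1}}\frac{dt}{z+t},
\end{equation}
and for $0<s<1$
\begin{equation}\label{eq:lam}
\lambda_n(s)=\sum_{m=1}^\infty I_m\frac{(s)_{n+m}}{(n+m)!},\qquad
I_m=\int_0^\infty(1-e^{-w})^m\frac{e^{-w}}{w}\,dw.
\end{equation}
In particular $\lambda_n(s)$ is positive and decreases with $n$.
\end{lemma}

{\it Proof.} By \eqref{eq:basic} and induction, $L_n$ vanishes at
$0,1,\ldots,n$. These values and $L_n^{(n+1)}$ determine $L_n$. The derivative
of order $n+1$ of $z(z-1)\cdots(z-n)/(z+t)$ is
$(n+1)!\,(t)_{n+1}(z+t)^{-n-2}$, and
$$
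(n+1)!\int_1^\infty\frac{N_n(t)\,dt}{(z+t)^{n+2}}
=n!\sum_{k=1}^\infty\frac{m_k}{(z+k)^{n+1}}.
$$
This gives \eqref{eq:S}. In the same way we get the formula of Malmst\'en type
$$
(-1)^{n-1}L_n(x)=\int_0^\infty\Bigl(e^{-xw}-\sum_{j=0}^n\binom xj(-Y)^j\Bigr)
\frac{e^{-w}}{wY^n}\,dw,\quad x>-1,
$$
where $Y=1-e^{-w}$. Indeed, the bracket vanishes for $x=0,\ldots,n$, and
$e^{-w}Y^{-n}=\sum_km_ke^{-kw}$. Now take $x=-s$ and expand
$e^{sw}=(1-Y)^{-s}$ in powers of $Y$. The last assertion holds because
$(s)_l/l!$ is positive and decreasing in $l$. $\quad\square$

\medskip
For non-integer $t>0$, formula \eqref{eq:S} gives
$L_n(-t+i0)=(-1)^{n-1}(\lambda_n(t)-i\pi N_n(t))$. Since
$\binom{-t}{n}=(-1)^n(t)_n/n!$, it follows that
\begin{equation}\label{eq:bv}
\Im F_{n,a}(-t+i0)=\pi d_{n,a}(t).
\end{equation}
Taking real parts in the first relation of \eqref{eq:basic} we get
\begin{equation}\label{eq:rec}
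\lambda_n(t)=\lambda_n(t-1)+\lambda_{n-1}(t)\quad(t>1),\qquad
\lambda_0(t)=-\ln|1-t|.
\end{equation}
By induction, $\lambda_n(k+s)$ for fixed $s$, and also
$\int_k^{k+1}|\lambda_n(t)|\,dt$, grow at most polynomially in $k$.

\begin{lemma}\label{lem:gf}
For $0<s<1$, $0<x<1$ and $y=1-x$ we have
\begin{equation}\label{eq:gf}
y^n\sum_{k=1}^\infty\lambda_n(k+s)x^k
=x\sum_{j=1}^ny^{j-1}\lambda_j(s)-x\sum_{i=0}^\infty x^i\ln(i+s).
\end{equation}
\end{lemma}

{\it Proof.} Put $\Lambda_n=\sum_{k\ge1}\lambda_n(k+s)x^k$. By \eqref{eq:rec}
we have $y\Lambda_n=x\lambda_n(s)+\Lambda_{n-1}$ and
$\Lambda_0=-x\sum_{i\ge0}x^i\ln(i+s)$. The formula follows by iteration.
$\quad\square$

\begin{lemma}\label{lem:sigma}
Let $\eps_n(t)=1-([t])_n/(t)_n$. Then $0\le\eps_n(t)\le\min(1,n/t)$, and
$$
\varphi_n(z)=\Log z-H_n+\sigma_n(z),\qquad
\sigma_n(z)=\int_0^\infty\frac{\eps_n(t)}{z+t}\,dt,\quad z\in\mathcal A.
$$
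\end{lemma}

{\it Proof.} The bounds follow from
$1-\eps_n(t)=\prod_{j=0}^{n-1}\bigl(1-\frac{t-[t]}{t+j}\bigr)$. By
\eqref{eq:S},
$$
\varphi_n(z)=n!\,(z-n)S_n(z)
=\int_0^\infty(1-\eps_n(t))\Bigl(\frac1{t+n}-\frac1{t+z}\Bigr)dt
=\Log z-C_n+\sigma_n(z)
$$
with a constant $C_n$. The functional equation for $L_n$ can be written
$$
(x+1)\bigl(\varphi_n(x+1)-\varphi_n(x)\bigr)
=n\bigl(\varphi_{n-1}(x)-\varphi_n(x)\bigr),
$$
where $\varphi_0(x)=\ln(x+1)$. We have
$0\le x(\sigma_n(x)-\sigma_n(x+1))\le\sigma_n(x)$, which tends to $0$ as
$x\to\infty$. In the limit we therefore get $1=n(C_n-C_{n-1})$ with $C_0=0$.
Hence $C_n=H_n$. $\quad\square$

\medskip
{\bf Proof of Theorem~\ref{thm:rep}.} Lemma~\ref{lem:sigma} gives
\begin{equation}\label{eq:Fsig}
F_{n,a}(z)=1+\frac{\sigma_n(z)-\kappa}{\Log(az)}.
\end{equation}
We use the classical formula
\begin{equation}\label{eq:ell}
\frac1{\Log(az)}=\frac{c}{z-c}+\ell(z),\qquad
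\ell(z)=\int_0^\infty\frac{dt}{(z+t)\left((\ln(at))^2+\pi^2\right)},
\end{equation}
whose first part shows that $\ell$ is bounded in $\mathcal A$. As
$r=c(\sigma_n(c)-\kappa)$, we find
$$
F_{n,a}(z)=1+\frac r{z-c}-\kappa\ell(z)+h(z),\qquad
h(z)=\sigma_n(z)\ell(z)-c\int_0^\infty\frac{\eps_n(t)\,dt}{(t+c)(z+t)}.
$$
Cauchy transforms of $L^2$-functions belong to the Hardy space
$\mathcal H^2(\mathbb H)$, see \cite{K}. Since $\eps_n\in L^2$ and $\ell$ is
bounded, $h\in\mathcal H^2(\mathbb H)$. Also $h$ is real on $]0,\infty[$, so
Cauchy's formula for $\mathcal H^2$ gives the absolutely convergent
representation
$$
h(z)=-\frac1\pi\int_0^\infty\frac{\Im h(-t+i0)}{z+t}\,dt.
$$
By \eqref{eq:ell} the same formula holds for $\ell$, and hence for
$\kappa\ell-h$. The imaginary part of this function at $-t+i0$ is
$-\pi d_{n,a}(t)$ by \eqref{eq:bv}. This proves \eqref{eq:rep}. The sign of
$r$ is read off from $\varphi_n(c)=n!\,(c-n)S_n(c)$.

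On $]0,1[$ we have $D_{n,a}=\lambda_n>0$, so $d_{n,a}\ge0$ is equivalent to
$a\ge a_n$. If $d_{n,a}\ge0$ and $r\le0$, then $F_{n,a}$ is a Pick function by
\eqref{eq:rep}. Conversely, the Pick property implies $d_{n,a}\ge0$ by
\eqref{eq:bv}, and it implies $r\le0$ because
$\Im F_{n,a}(c+iy)=-r/y+o(1)$ as $y\to0^+$. $\quad\square$

\section{Properties of the function $R_{n,a}$}

The idea is to estimate the Laplace transform of the numerator $D_{n,a}$
rather than that of the density. By Lemma~\ref{lem:gf} it has a lower bound in
which the dependence on $n$ factors out, and this bound can be expressed
through
$$
\beta(v)=\frac1v-\frac1{e^v-1}
=\frac12-\sum_{k=1}^\infty\frac{2v}{v^2+4\pi^2k^2},\quad v\in\mathbb R.
$$

\begin{lemma}\label{lem:beta}
We have $0<-\beta'(v)\le\beta(v)/3$ for all real $v$.
\end{lemma}

{\it Proof.} From $-\beta'(v)=v^{-2}-(2\sinh(v/2))^{-2}$ we get
$0<-\beta'(v)<v^{-2}$. The series gives
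$-\beta'(v)\le\sum_k2/(4\pi^2k^2)=1/12$. Since $\beta$ is decreasing and
$\beta(7/2)=0.254\ldots>1/4$, the claim holds for $v\le7/2$. For $v\ge7/2$ the
function $v^2\beta(v)=v(1-v/(e^v-1))$ is increasing, so it exceeds $49/16>3$.
Thus $-\beta'(v)<v^{-2}<\beta(v)/3$. $\quad\square$

\begin{lemma}\label{lem:A}
For $u>0$ and $y=1-e^{-u}$ we have
$$
A(u):=\int_0^1e^{-us}\sum_{j=1}^\infty y^{j-1}\lambda_j(s)\,ds
>\frac1u\ln\frac{e^u-1}{u}.
$$
\end{lemma}

{\it Proof.} Put $Y=1-e^{-w}$. For $w\ne u$,
$$
\sum_{j,m\ge1}y^{j-1}Y^m\frac{(s)_{j+m}}{(j+m)!}
=\sum_{l\ge1}\frac{(s)_l}{l!}\,Y\,\frac{Y^{l-1}-y^{l-1}}{Y-y}
=\frac{e^{sw}-1-(Y/y)(e^{su}-1)}{Y-y}.
$$
We multiply by $e^{-us}$ and integrate over $0<s<1$. Using
$Y-y=e^{-w}(e^{w-u}-1)$ and $\beta(-u)=1/y-1/u$, we obtain
$$
\frac1{Y-y}\Bigl(\frac{e^{w-u}-1}{w-u}-1\Bigr)+\frac1u-\frac1y
=e^w\beta(w-u)-\beta(-u).
$$
All terms of the double series are positive, so \eqref{eq:lam} yields
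$$
A(u)=\int_0^\infty\frac{\beta(w-u)-e^{-w}\beta(-u)}{w}\,dw.
$$
By Lemma~\ref{lem:beta} we have $\beta(w-u)\ge e^{-w/3}\beta(-u)$, and
Frullani's integral gives $A(u)\ge\beta(-u)\ln3>\beta(-u)$. On the other hand,
$$
\frac1u\ln\frac{e^u-1}u=\frac1u\int_0^u\beta(-v)\,dv\le\beta(-u).
\quad\square
$$

\begin{lemma}\label{lem:Lap}
If $a\ge e^{-H_n}$, then $\int_0^\infty e^{-ut}D_{n,a}(t)\,dt>0$ for all $u>0$.
\end{lemma}

{\it Proof.} Let $x=e^{-u}$ and $y=1-x$. Since $\lambda_j(s)$ decreases with
$j$, we have $y^n\lambda_n(s)\ge x\sum_{j>n}y^{j-1}\lambda_j(s)$. Adding this
to \eqref{eq:gf} gives
$$
y^n\sum_{k=0}^\infty\lambda_n(k+s)x^k\ge
x\sum_{j=1}^\infty y^{j-1}\lambda_j(s)-x\sum_{i=0}^\infty x^i\ln(i+s).
$$
We multiply by $e^{-us}$ and integrate over $]0,1[$. As
$\int_0^\infty e^{-ut}\ln t\,dt=-(\gamma+\ln u)/u$, this gives
\begin{equation}\label{eq:one}
\frac{y^n}x\int_0^\infty e^{-ut}\lambda_n(t)\,dt\ge A(u)+\frac{\gamma+\ln u}u.
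\end{equation}

For the other term of $D_{n,a}$, the inequality $\ln t\ge\ln[t]$ gives
$$
\frac{y^n}x\int_0^\infty e^{-ut}N_n(t)\ln(at)\,dt
\ge\frac1u\sum_{m=0}^\infty p_m\ln(a(m+1)),\qquad
p_m=\binom{m+n}nx^my^{n+1}.
$$
The $p_m$ are negative binomial probabilities, and they are the standard
mixture of Poisson probabilities
$$
p_m=\int_0^\infty e^{-\theta v}\frac{(\theta v)^m}{m!}\,
\frac{v^ne^{-v}}{n!}\,dv,\qquad\theta=\frac xy=\frac1{e^u-1}.
$$
For every $\zeta>0$,
$$
\sum_{m=0}^\infty e^{-\zeta}\frac{\zeta^m}{m!}\ln\frac{m+1}\zeta
\ge\sum_{m=0}^\infty e^{-\zeta}\frac{\zeta^m}{m!}
\Bigl(1-\frac\zeta{m+1}\Bigr)=e^{-\zeta}>0.
$$
Taking $\zeta=\theta v$ and integrating, we get
$$
\sum_{m=0}^\infty p_m\ln(m+1)\ge\ln\theta+\psi(n+1)=H_n-\gamma-\ln(e^u-1).
$$
Together with \eqref{eq:one} this shows that
$$
\frac{y^n}x\int_0^\infty e^{-ut}D_{n,a}(t)\,dt
\ge A(u)-\frac1u\ln\frac{e^u-1}u+\frac\kappa u.
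$$
Here $\kappa\ge0$, so the right-hand side is positive by Lemma~\ref{lem:A}.
$\quad\square$

\medskip
{\bf Proof of Theorem~\ref{thm:cm}.} If $\kappa<0$, then \eqref{eq:rep} and
\eqref{eq:Fsig} give $R_{n,a}(x)\sim\kappa/\ln x<0$ as $x\to\infty$.

Assume $\kappa\ge0$. By Fubini's theorem,
$$
R_{n,a}(x)=\int_0^\infty e^{-xu}\rho(u)\,du,\qquad
\rho(u)=\int_0^\infty e^{-ut}d_{n,a}(t)\,dt.
$$
Write $(t+c)d_{n,a}(t)=\omega(t)D_{n,a}(t)$. A well-known elementary integral
gives
$$
\omega(t)=\frac{n!\,(t+c)}{(t)_n\left((\ln(at))^2+\pi^2\right)}
=\frac{n!}{\pi\,(t+1)_{n-1}}\int_0^1(at)^{-v}\sin(\pi v)\,dv.
$$
Thus $\omega$ is a product of completely monotonic functions, and
$\omega(t)=\int_0^\infty e^{-tv}d\mu(v)$ for a positive measure $\mu\ne0$.
By Lemma~\ref{lem:Lap},
\begin{equation}\label{eq:rho}
-e^{cu}\frac{d}{du}\bigl(e^{-cu}\rho(u)\bigr)
=\int_0^\infty\Bigl(\int_0^\infty e^{-(u+v)t}D_{n,a}(t)\,dt\Bigr)d\mu(v)>0.
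\end{equation}
The interchange is justified because
$\int_0^\infty e^{-ut}(t+c)|d_{n,a}(t)|\,dt<\infty$. So $e^{-cu}\rho(u)$ is
strictly decreasing. It tends to $0$ at infinity, and therefore $\rho>0$.
$\quad\square$

\medskip
{\bf Proof of Corollary~\ref{cor:signs}.} If $\kappa\le0$, then
\eqref{eq:Fsig} and \eqref{eq:ell} show that $F_{n,a}-1$ is a product of
positive, non-constant, completely monotonic functions on $]c,\infty[$. This
gives (iii).

Now let $\kappa>0$, which includes the range $a\ge1/n$. For $x>c$,
$$
(-1)^m(F_{n,a}-1)^{(m)}(x)=\int_0^\infty e^{-(x-c)u}u^m\chi(u)\,du,\qquad
\chi(u)=r-e^{-cu}\rho(u),
$$
and $\chi$ increases strictly to $r$ by \eqref{eq:rho}. If $a\ge1/n$, then
$r\le0$ and $\chi<0$, which gives (i).

If $a<1/n$, then $r>0$. But $F_{n,a}(x)-1\sim-\kappa/\ln x<0$ at infinity, so
$\chi$ takes negative values. Hence it changes sign at a single point $u_0$.
The function
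$$
x\mapsto\int_0^\infty e^{-(x-c)(u-u_0)}u^m\chi(u)\,du
$$
has a negative derivative, tends to $+\infty$ as $x\to c^+$, and tends to
$-\infty$ as $x\to\infty$. This gives (ii).

For $a=1/n$ we have $F_{n,a}=1-R_{n,a}$ on $]0,\infty[$ and $F_{n,a}(0^+)=0$.
So $F_{n,1/n}$ is a Bernstein function by Theorem~\ref{thm:cm}.
$\quad\square$

\section{Properties of the constants $a_n$}

For integers $k\ge1$ and $0<s<1$, let $Q_n(k,s)$ be the expression under the
infimum in \eqref{eq:an} at $t=k+s$. Divide \eqref{eq:gf} by $y^n$ and compare
coefficients of $x^k$. This gives
\begin{equation}\label{eq:Q}
Q_n(k,s)=\ln(k+s)+\sum_{j=1}^n\alpha_j\lambda_j(s)
-\sum_{i=0}^{k-1}\tau_i\ln(i+s),
\end{equation}
where
$$
\alpha_j=\frac{\binom{k-1+n-j}{k-1}}{\binom{k+n-1}{n}}
=\prod_{m=1}^{k-1}\Bigl(1-\frac j{n+m}\Bigr)\ge1-\frac{kj}n,\qquad
\tau_i=\frac{\binom{k-i+n-2}{n-1}}{\binom{k+n-1}{n}}.
$$
The coefficients of $x^{k-1}$ in $(1-x)^{-n-1}$ and $x(1-x)^{-n-2}$ show that
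$\sum\tau_i=1$ and $\sum i\tau_i=(k-1)/(n+1)$. By Jensen's inequality,
\begin{equation}\label{eq:Jen}
Q_n(k,s)\ge\ln(k+s)-\ln\Bigl(s+\frac{k-1}{n+1}\Bigr)
+\sum_{j=1}^n\alpha_j\lambda_j(s)>0.
\end{equation}
In particular $0<a_n\le1$.

\medskip
{\bf Proof of Theorem~\ref{thm:an}(i).} For $n\ge2$ and $t>1$ we have
$N_n(t)=N_n(t-1)+N_{n-1}(t)$. With \eqref{eq:rec} this gives
$$
D_{n,a}(t)=D_{n,a}(t-1)+D_{n-1,a}(t)+N_n(t-1)\ln\frac t{t-1}.
$$
Since $D_{n,a}>0$ on $]0,1[$, induction on $[t]$ shows that $D_{n-1,a}\ge0$
implies $D_{n,a}\ge0$. $\quad\square$

\medskip
{\bf Proof of Theorem~\ref{thm:an}(ii).} As in \cite[Remark 2.6]{BP3}, we
start from the reflection formula and Stirling's formula. With $t=k+s$ they
give $Q_1(k,s)=1-g(k,s)/k$, where
\begin{align*}
g(k,s)&=\ln\Gamma(t)-k\ln t+k+\ln\frac{\sin\pi s}\pi\\
&=(s-\tfrac12)\ln t-s+\ln\sin\pi s-\tfrac12\ln\tfrac\pi2+B(t),
\end{align*}
and Binet's function $B$ satisfies
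$\frac1{12t}-\frac1{360t^3}<B(t)<\frac1{12t}$. We let $k\ge1$ be real and put
$M(k)=\max_sg(k,s)$. We must show that the maximum of $M(k)/k$ over the
integers is attained at $k=510$.

{\it Small $k$.} Since $\ln\sin\pi s\le-\frac{\pi^2}2(s-\frac12)^2$,
completing the square gives
$$
g(k,s)\le\frac{(\ln t-1)^2}{2\pi^2}+\frac1{12t}-\frac12-\frac12\ln\frac\pi2.
$$
The right-hand side is convex in $\ln t$ and negative at $t=1$ and $t=101$.
Hence $M(k)<0$ for $k\le100$.

{\it Concavity.} Let $k\ge100$. The derivative
$g_s=\psi(t)-k/t+\pi\cot\pi s$ is positive for $s\le2/3$. For $2/3\le s<1$ we
use $1/t<\psi'(t)<1/t+1/(2t^2)+1/(6t^3)$ to get
$$
g_{kk}=\psi'(t)-\frac1t-\frac s{t^2}<-\frac1{7t^2},\qquad
0<g_{ks}=\psi'(t)-\frac s{t^2}<\frac1t,
$$
$$
g_{ss}=\psi'(t)+\frac k{t^2}-\frac{\pi^2}{\sin^2\pi s}<-13.
$$
Thus $g$ is jointly concave on
$\left[100,\infty\right[\times\left[2/3,1\right[$, and $M$ is concave on
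$[100,\infty[$. In this region we also have
\begin{equation}\label{eq:Mg}
0\le M(k)-g(k,s)\le g_s(k,s)^2/26.
\end{equation}

{\it Three values.} Take $s_0=0.828$ and $t_0=510.828$. With errors below
$10^{-10}$,
$$
\begin{array}{ll}
\ln t_0=6.2360329386,&\ln\sin\pi s_0=-0.6646772549,\\
B(t_0)=0.0001631338,&\frac12\ln\frac\pi2=0.2257913526.
\end{array}
$$
Furthermore $\psi(t_0)-510/t_0=5.236674\ldots$ and
$\pi\cot\pi s_0=-5.236765\ldots$, so $|g_s(510,s_0)|<10^{-4}$. By
\eqref{eq:Mg} we get $|M(510)-0.32711333|<2\cdot10^{-9}$, and hence
$$
\eta:=M(510)/510=0.0006413986\ldots,\qquad e^{\eta-1}=0.3681154742\ldots.
$$
For $k=509$ and $k=511$ the bound on $g_{ks}$ gives $|g_s(k,s_0)|<0.0021$, so
$M(k)<g(k,s_0)+1.7\cdot10^{-7}$. The difference
$$
g(k+1,s_0)-g(k,s_0)=1-(k+1)\ln\Bigl(1+\frac1{k+s_0}\Bigr)
$$
equals $0.00064240\ldots$ for $k=509$ and $0.00064114\ldots$ for $k=510$.
Therefore
$$
M(511)-M(510)<0.00064132<\eta<0.00064223<M(510)-M(509).
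$$
The concave function $M(k)-\eta k$ thus vanishes at $510$ and is negative at
$509$ and $511$. It is then negative at every integer $k\ge100$ other than
$510$, and we conclude that $a_1=e^{\eta-1}$. $\quad\square$

\medskip
{\bf Proof of Theorem~\ref{thm:an}(iii).} Since $1-e^{-w}\le w$, we have
$I_m\le1/m$. The substitution $e^{-w}=v/m$ gives
$$
(m\ln m)\,I_m=\int_0^m\Bigl(1-\frac vm\Bigr)^m\frac{\ln m}{\ln(m/v)}\,dv\to1.
$$
Indeed, the integrand is at most $2e^{-v}$ for $v\le\sqrt m$, and at most
$(1-v/m)^{m-1}\ln m$ for $v>\sqrt m$. Put $\delta_j=\sum_{m\ge1}I_m/(j+m)$ and
$T_n=\delta_1+\cdots+\delta_n$. For large $j$,
$$
\frac1{j+j/\ln j}\sum_{m\le j/\ln j}I_m\le\delta_j
\le\frac1j\sum_{m\le j}I_m+\frac1j.
$$
Hence $\delta_j\sim(\ln\ln j)/j$ and $T_n\sim\ln n\,\ln\ln n$. We shall also
use
\begin{equation}\label{eq:cl}
\frac sl\le\frac{(s)_l}{l!}=\frac sl\prod_{i=1}^{l-1}\Bigl(1+\frac si\Bigr)
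\le\frac sl(el)^s.
\end{equation}

For an upper bound take $k=1$ and $s=1/T_n$, so that $s\ln n\to0$. Splitting
the series \eqref{eq:lam} at $m=n$ and using \eqref{eq:cl}, we get
$$
\sum_{j=1}^n\lambda_j(s)\le s(2en)^sT_n+sn\sum_{m>n}\frac{(2em)^s}{m^2}=1+o(1).
$$
By \eqref{eq:Q} it follows that $Q_n(1,s)\le1+\ln T_n+o(1)$.

In the following lower bounds the error terms are uniform in $k$ and $s$. If
$k\ge3T_n$, then \eqref{eq:Jen} gives
$$
Q_n(k,s)\ge-\ln(1/k+1/n)\ge\ln3+\ln T_n-o(1).
$$
If $k<3T_n$, then $\alpha_j\ge1-3/T_n$ for $j\le J=[n/T_n^2]$. Also
$\lambda_j(s)\ge s\delta_j$ by \eqref{eq:cl}. Put $T'=(1-3/T_n)T_J$, so that
$T'\sim T_n$. We apply \eqref{eq:Jen} and the inequality
$vT'-\ln v\ge1+\ln T'$ with $v=s+k/n$. This gives
$$
Q_n(k,s)\ge\ln k+sT'-\ln(s+k/n)\ge\ln k+1+\ln T_n-o(1).
$$
Since $\ln3>1$, we obtain $\ln(1/a_n)=1+\ln T_n+o(1)$, and for large $n$ only
$k=1$ contributes to the infimum. It is attained because $Q_n(1,s)\to\infty$
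at both ends of $]0,1[$. $\quad\square$

\section{Properties of the function $\Phi$}

{\bf Proof of Theorem~\ref{thm:P}.} By \eqref{eq:S},
$$
\Phi(z)=\frac{S_n(z)}{V(z)}\prod_{j=1}^n\frac{z-j}{z-\xi_j},\qquad
V(z)=\frac{\Log(az)}{z-c}=\int_0^\infty\frac{dt}{(t+c)(z+t)}.
$$
Both $S_n$ and $V$ are positive on $]0,\infty[$ and map $\mathbb H$ into the
open lower half-plane. Therefore
$$
\Theta(z)=\Arg S_n(z)-\Arg V(z)
+\sum_{j=1}^n\bigl(\Arg(z-j)-\Arg(z-\xi_j)\bigr)
$$
is a bounded harmonic branch of the argument of $\Phi$ in $\mathbb H$, and it
tends to $0$ at all large real points. So $\Phi$ is a Pick function if and
only if $0\le\Theta\le\pi$ in $\mathbb H$. By the Poisson formula, this holds
if and only if almost all boundary values of $\Theta$ lie in $[0,\pi]$.

At a point $x>0$ different from all $j$ and $\xi_j$, the boundary value is
$\pi\nu(x)$, where
$$
\nu(x)=\#\{j\le n\mid j>x\}-\#\{j\le n\mid\xi_j>x\}.
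$$
We have $\nu\ge0$ at all these points exactly when $\xi_j\le j$ for all $j$.
Likewise $\nu\le1$ at all these points exactly when $\xi_j\ge j-1$ for all $j$.

At $-t$, with $t>0$ not an integer, the sum in $\Theta$ vanishes. The boundary
value of $\Arg S_n$ lies in $[-\pi,0]$ and that of $\Arg V$ in $]-\pi,0[$.
Hence the boundary value of $\Theta$ lies in $]-\pi,\pi[$, and it is
non-negative exactly when $\Im\Phi(-t+i0)\ge0$. The rational function
$\Phi/F_{n,a}$ is positive on the negative axis, so by \eqref{eq:bv} this means
$d_{n,a}(t)\ge0$. Since $d_{n,a}$ is continuous between the integers, this
holds almost everywhere if and only if $a\ge a_n$. $\quad\square$

\medskip
{\bf Proof of Corollary~\ref{cor:DS}.} For $P(z)=z^{n-1}$ we have
$\xi_1=\cdots=\xi_{n-1}=0$ and $\xi_n=1/a$. The inequalities
$j-1\le\xi_j\le j$ hold exactly in the cases listed, and in these cases
$a\ge1/2>a_1\ge a_n$. For $n\ge2$ the function is unbounded as $x\to0^+$,
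because $L_n'(0)\ne0$ by \eqref{eq:S}. So it is not a Bernstein function.
$\quad\square$

\section{Properties of the function $f_b$}

{\bf Proof of Corollary~\ref{cor:ball}.} With $a=2/b$ we have
$$
\ln f_b(x)=\frac{\ln\pi}{2\ln(ax/2)}-\frac12F_{1,a}(x/2).
$$
Hence \eqref{eq:rep} and \eqref{eq:ell} give
$$
\frac12+\ln f_b(x)=\frac{\ln\Omega_b}{x-b}
+\int_0^\infty\frac{D_{1,a}(t)+t\ln\pi}{t\left((\ln(at))^2+\pi^2\right)}\,
\frac{dt}{x+2t}.
$$
Suppose that $\Omega_b\ge1$. The function $\ln\Omega_x$ is concave, with
$\Omega_0=1$ and $\Omega_{13}=0.91\ldots$, so $b<13$. Then
$\pi a>2\pi/13>a_1$, and the numerator is at least $D_{1,\pi a}(t)\ge0$. This
proves (a). The exponential of a completely monotonic function is completely
monotonic, so (a) implies (b). Finally, if $\Omega_b<1$, then the positive
function $f_b$ tends to $0$ as $x\to b^+$. It is then not decreasing, and (b)
fails. $\quad\square$

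\end{document}
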